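\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[english]{babel}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}

\title{A short proof of the index bound for representations of tree automorphism groups into Pontryagin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

\textit{Let $G$ be a closed, noncompact, boundary-transitive group of automorphisms of a thick locally finite tree, with Tits' Property (P). Viola proved that a continuous irreducible representation of $G$ into a real, complex, or quaternionic Pontryagin space has index at most $1$, and that in index $1$ it is defined over the reals. We give a short proof of both statements, which uses neither admissibility nor any classification of representations.}

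\section{Introduction}

Let $T$ be a locally finite tree whose vertices all have degree at least $3$, and give $\mathrm{Aut}(T)$ the topology of pointwise convergence. We are interested in representations of $\mathrm{Aut}(T)$, and of its large closed subgroups, that preserve an indefinite form. Our conventions are those of \cite{viola}:

\begin{itemize}
    \item $\mathbb{K}$ is one of $\mathbb{R},\mathbb{C},\mathbb{H}$, and $H$ is a Hilbert space over $\mathbb{K}$, with scalars acting on the right. Subspaces and operators are $\mathbb{K}$-linear unless we say otherwise.
    \item A representation $(\pi,H)$ of a group $G$ by bounded operators is \textit{continuous} if the map $G\times H\rightarrow H$ is continuous. It is \textit{irreducible} if no closed subspace other than $\{0\}$ and $H$ is invariant.
    \item A \textit{form} $\langle\cdot,\cdot\rangle$ on $H$ is always continuous, Hermitian and sesquilinear (linear in the second variable). Its \textit{index} is the smaller of the maximal dimensions of a negative definite and of a positive definite subspace.
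    \item A nondegenerate form of finite index is \textit{strongly nondegenerate} if, for an orthogonal splitting $H=H_-\oplus H_+$ into a negative and a positive definite subspace, reversing the sign of the form on $H_-$ gives a complete scalar product. The choice of splitting is irrelevant (\cite{bim}, Lemma 2.4). With such a form, $H$ is called a \textit{Pontryagin space}.
\end{itemize}

Index $0$ is the unitary case, for which we refer to Ol'shanskii \cite{olsh}, Fig\`a-Talamanca and Nebbia \cite{talanebbia}, and Amann \cite{amann}. Real representations of index $1$ were described by Burger, Iozzi, and Monod \cite{bim}. Rank one Lie groups can have irreducible representations of large finite index \cite{monodpy}, but Viola showed that nothing of the kind happens for trees. The purpose of this note is to give a short proof of his theorem, in its general form.

\begin{thm}[Viola, \cite{viola}, Theorem 1.2] \label{Main}
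Let $T$ be a locally finite tree with all degrees $\geq 3$, and let $G<\mathrm{Aut}(T)$ be closed, noncompact, transitive on $\partial T$, and have Tits' Property (P). Suppose that a continuous irreducible representation $(\pi,H)$ of $G$ over $\mathbb{K}\in\{\mathbb{R},\mathbb{C},\mathbb{H}\}$ preserves a strongly nondegenerate form of finite index $p$. Then $p\leq 1$. If $p=1$, there is a real representation $(\pi_0,H_0)$ such that $(\pi,H)$ is isomorphic to $(\pi_0\otimes 1,H_0\otimes_{\mathbb{R}}\mathbb{K})$.
\end{thm}

In particular, this applies to the full automorphism group of a regular tree. \\

To our knowledge, the only earlier proof is the one in \cite{viola}. It begins by establishing admissibility, through a double commutant theorem for Pontryagin spaces and polynomial identities. It then relies on \cite{amann} to discard the special and super-cuspidal representations. Finally, it builds models of the spherical representations and computes their invariant forms, once for vertex-transitive groups and once for the others. These intermediate results have their own interest, and we do not reprove them. \\

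Our proof needs none of these steps, and it treats all groups and all three fields at once. It consists of two observations about a vertex stabilizer $K$, with the sign of the form chosen so that $p$ counts negative directions.

\begin{itemize}
    \item Being compact, $K$ preserves a negative definite subspace $N$ of dimension $p$. Small subgroups of $K$ act trivially on $N$, hence so do the elements of $K$ that can be conjugated into them. By Property (P) such elements generate $K$, so $N$ consists of $K$-fixed vectors.
    \item As a consequence, the Hecke operators on the $K$-fixed vectors are contractions for the form. Minimizing a Rayleigh quotient gives each of them a real eigenvalue. By irreducibility they are real scalars, which yields both $p\leq 1$ and the real structure.
\end{itemize}

Several ingredients have precedents. The plan of finding a maximal definite subspace fixed pointwise by $K$, and then bounding the dimension of the $K$-fixed vectors, appears in the work of Py and S\'anchez on representations of $\mathrm{PO}(1,n)^\circ$ into $\mathrm{O}(2,\infty)$ (\cite{pysanchez}, Propositions 4 and 5). Pointwise fixed negative subspaces also occur, as a hypothesis, in a recent construction of Caprace, Lou\'e, and Thom for groups acting on buildings \cite{clt}. Conjugating elements towards the identity is the idea behind Mautner's lemma \cite{mautner}. The dimension bound for Gel'fand pairs is due to Monod and Py (\cite{monodpy}, Proposition 5.4; see also \cite{viola}, Proposition 4.1), who deduce it from a theorem of Naimark. We replace that theorem with Lemma \ref{eigen}, an elementary fact from the spectral theory begun by Pontryagin \cite{pontryagin}, proved by a variational argument of a classical kind (compare \cite{phillips}). The main new step is Proposition \ref{fixed}. \\

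The note has three further sections. Sect.~2 collects what we need about the group and about forms invariant under a compact group. Sect.~3 proves that $K$ fixes $N$ pointwise. Sect.~4 studies the $K$-fixed vectors and concludes the proof of Theorem \ref{Main}.

\section{Preliminaries}

From now on, $T$ and $G$ are as in Theorem \ref{Main}. We write $G(S)$ for the pointwise stabilizer in $G$ of a subtree $S$, and $B_n(x)$ for the ball of radius $n$ around a vertex $x$. We fix a vertex $o$ and set $K:=G(o)$. This group is compact, and the subgroups $G(B_n(o))$ form a basis of neighborhoods of the identity. \\

Deleting an edge $e$ leaves two components, called \textit{half-trees}. We use Property (P) (\cite{tits}, 4.2) only for paths consisting of one edge, where it says:
\begin{equation} \label{P}
\begin{gathered}
\text{every element of $G(e)$ is a product of two elements of $G(e)$,}\\
\text{each of which fixes a half-tree pointwise.}
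\end{gathered}
\end{equation}

We also use one standard fact (\cite{burgermozes}, Lemma 3.1.1): if a closed noncompact subgroup of $\mathrm{Aut}(T)$ is transitive on $\partial T$, then so is each of its vertex stabilizers. Since every segment extends to a ray, it follows that
\begin{equation} \label{spheres}
\text{for every vertex $x$, the group $G(x)$ is transitive on each sphere around $x$.}
\end{equation}

\begin{lem} \label{group}
The group $G$ has the following properties.
\begin{enumerate}[label=(\alph*)]
    \item $g^{-1}\in KgK$ for every $g\in G$.
    \item $K$ is generated by those of its elements that fix a half-tree pointwise.
    \item If $a\in G$ fixes a half-tree pointwise, then for every $n$ there is $g\in G$ with $g^{-1}ag\in G(B_n(o))$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The vertices $go$ and $g^{-1}o$ are equidistant from $o$. By \eqref{spheres}, $g^{-1}o=kgo$ for some $k\in K$, so $g^{-1}\in kgK$.

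(b) Let $k\in K$. Choose a neighbor $y$ of $o$, and then a neighbor $z$ of $o$ different from $y$ and $ky$. Both $y$ and $ky$ lie at distance $2$ from $z$, so some $h\in G(z)$ sends $y$ to $ky$, and $h$ must fix the midpoint $o$. Thus $h$ and $h^{-1}k$ each fix an edge at $o$ pointwise, and we apply \eqref{P} to both.

(c) Going far enough into the half-tree, we find a ball $B_n(x)$ contained in it with $d(o,x)$ even. The midpoint of $[o,x]$ is a vertex, and by \eqref{spheres} its stabilizer contains an element $g$ with $go=x$. Then $g^{-1}ag$ fixes $B_n(o)$ pointwise.
\end{proof}

Now let $(\pi,H)$ be a continuous representation of $G$ preserving a strongly nondegenerate form $\langle\cdot,\cdot\rangle$ of finite index $p$. There is nothing to prove if $p=0$, so we assume $p\geq 1$. Changing the sign of the form if necessary, we also assume that $p$ is the maximal dimension of a negative definite subspace. Orthogonality and self-adjointness refer to $\langle\cdot,\cdot\rangle$ unless another product is named. The next lemma is well known.

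\begin{lem} \label{split}
There is an orthogonal decomposition $H=N\oplus N^\perp$ into closed $K$-invariant subspaces, where $N$ is negative definite of dimension $p$ and $N^\perp$ is positive definite. If $E:H\rightarrow N$ is the associated projection, then
$$(x,y):=\langle x,y\rangle-2\langle Ex,Ey\rangle$$
is a scalar product whose norm $\Vert\cdot\Vert$ is equivalent to the original norm of $H$.
\end{lem}

\begin{proof}
The set $\pi(K)$ is bounded, by the uniform boundedness principle. Averaging the original scalar product over $K$ therefore gives an equivalent $K$-invariant one, $(\cdot,\cdot)_K$. Write $\langle x,y\rangle=(x,Jy)_K$. The operator $J$ is bounded, injective, self-adjoint for $(\cdot,\cdot)_K$, and commutes with $\pi(K)$.

Apply the spectral theorem to $J$ on the underlying real Hilbert space. The spectral projections commute with $\pi(K)$ and with the scalars, because $J$ does. So the spectral subspaces of $(-\infty,0)$ and $(0,\infty)$ give a $K$-invariant orthogonal decomposition $H=N\oplus N^\perp$, with $N$ negative and $N^\perp$ positive definite. Every negative definite subspace meets $\ker E=N^\perp$ trivially and hence injects into $N$, so $\dim N=p$.

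Finally, $\Vert\cdot\Vert$ is continuous for the original norm, and it is complete by strong nondegeneracy. The two norms are equivalent by the open mapping theorem.
\end{proof}

We keep $N$, $E$, $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ for the rest of the paper.

\section{Reduction to spherical representations}

Let $H^K$ be the closed subspace of $K$-fixed vectors. The representation is called \textit{spherical} if $H^K\neq\{0\}$. We show that this always holds when $p\geq 1$, in a strong sense. Irreducibility is not needed here.

\begin{prp} \label{fixed}
We have $N\subseteq H^K$.
\end{prp}

\begin{proof}
The action of $K$ on $N$ is a continuous homomorphism to the Lie group $\mathrm{GL}(N)$, in which some neighborhood of the identity contains no nontrivial subgroup. Hence $G(B_n(o))$ acts trivially on $N$ for some $n$.

Let $a\in K$ fix a half-tree pointwise. By Lemma \ref{group}(c) there is $g\in G$ with $g^{-1}ag\in G(B_n(o))$, so $\pi(a)$ is the identity on $N':=\pi(g)N$. The subspace $N'$ is negative definite, so $E$ is injective on it. As $\dim N'=p$, this gives $EN'=N$. But $E$ commutes with $\pi(a)$, because $a\in K$. Therefore $\pi(a)$ is the identity on $N$ too.

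By Lemma \ref{group}(b), these elements $a$ generate $K$.
\end{proof}

\section{The space of spherical vectors}

We now assume that $(\pi,H)$ is irreducible. Let $P:=\int_K\pi(k)\,dk$, where $dk$ is the Haar probability measure. This is a bounded self-adjoint projection onto $H^K$. In particular, the form is nondegenerate on $H^K$. For $g\in G$ we consider the \textit{Hecke operator}
$$A_g:H^K\rightarrow H^K,\qquad A_gx:=P\pi(g)x,$$
which depends only on the double coset $KgK$. Parts (a) and (b) of the following lemma are the usual arguments for Gel'fand pairs, and part (c) is where Proposition \ref{fixed} comes in.

\begin{lem} \label{hecke}
The Hecke operators have the following properties.
\begin{enumerate}[label=(\alph*)]
    \item They are self-adjoint and commute with each other.
    \item A nonzero closed subspace $W\subseteq H^K$ invariant under all of them equals $H^K$.
    \item $\langle A_gx,A_gx\rangle\leq\langle x,x\rangle$ for all $g\in G$ and $x\in H^K$.
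\end{enumerate}
\end{lem}

\begin{proof}
(a) The adjoint of $A_g$ is $A_{g^{-1}}$, which equals $A_g$ by Lemma \ref{group}(a). The product $A_gA_h=\int_K A_{gkh}\,dk$ is then self-adjoint as well, so it equals its adjoint $A_hA_g$.

(b) The subspace $\{x\in H: P\pi(g)x\in W\text{ for all }g\in G\}$ is closed, $G$-invariant, and contains $W$. It is therefore all of $H$, and taking $g=1$ gives $H^K=PH\subseteq W$.

(c) Write $\pi(g)x=A_gx+z$ with $Pz=0$. The vector $z$ is orthogonal to $H^K$, so it lies in $N^\perp$ by Proposition \ref{fixed}, and $\langle z,z\rangle\geq 0$. Hence
$$\langle x,x\rangle=\langle\pi(g)x,\pi(g)x\rangle=\langle A_gx,A_gx\rangle+\langle z,z\rangle\geq\langle A_gx,A_gx\rangle. \qedhere$$
\end{proof}

\begin{lem} \label{eigen}
Let $A$ be a bounded self-adjoint operator on $H^K$ such that $\langle Ax,Ax\rangle\leq\langle x,x\rangle$ for all $x\in H^K$. Then $A$ has a real eigenvalue.
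\end{lem}

\begin{proof}
The form $Q(x,y):=\langle x,y\rangle-\langle Ax,Ay\rangle$ on $H^K$ is positive semidefinite. Since $H^K$ contains $N\neq\{0\}$, we may define
$$\lambda:=\inf\left\{\frac{Q(x,x)}{-\langle x,x\rangle}:\ x\in H^K,\ \langle x,x\rangle<0\right\}\geq 0.$$
The form $R(x,y):=Q(x,y)+\lambda\langle x,y\rangle$ is also positive semidefinite. Indeed, if $\langle x,x\rangle<0$ then $R(x,x)\geq 0$ by the definition of $\lambda$, and otherwise both summands of $R(x,x)$ are nonnegative.

Take a minimizing sequence $(x_n)$ with $\Vert x_n\Vert=1$. Since $\vert\langle x_n,x_n\rangle\vert\leq 1$, we have $R(x_n,x_n)\rightarrow 0$. After passing to a subsequence, $(x_n)$ converges weakly to some $x\in H^K$. From $1-2\Vert Ex_n\Vert^2=\langle x_n,x_n\rangle<0$ we get $\Vert Ex_n\Vert^2>\frac{1}{2}$. As $E$ has finite rank, $Ex_n\rightarrow Ex$ in norm, so $x\neq 0$.

For every $y\in H^K$, the Cauchy--Schwarz inequality for $R$ gives
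$$\vert R(x,y)\vert^2=\lim_n\vert R(x_n,y)\vert^2\leq\lim_n R(x_n,x_n)R(y,y)=0.$$
Since $R(x,y)=\langle(1+\lambda-A^2)x,y\rangle$, nondegeneracy implies that $(A-\mu)(A+\mu)x=0$, where $\mu:=\sqrt{1+\lambda}$. So one of $A-\mu$ and $A+\mu$ has a nonzero kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Recall that we are assuming $p\geq 1$. Let $g\in G$. By Lemmas \ref{hecke} and \ref{eigen}, the operator $A_g$ has a real eigenvalue $\varphi(g)$. Its eigenspace is a closed $\mathbb{K}$-subspace, and it is invariant under all Hecke operators by Lemma \ref{hecke}(a). By Lemma \ref{hecke}(b) it is the whole of $H^K$. Thus every $A_g$ is multiplication by the real number $\varphi(g)$.

In particular every $\mathbb{K}$-line in $H^K$ is invariant under the Hecke operators, and Lemma \ref{hecke}(b) now gives $\dim_{\mathbb{K}}H^K=1$. Since $N\subseteq H^K$, we conclude that $N=H^K$ and $p=1$.

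It remains to find the real structure. Choose $v\in N$ with $\langle v,v\rangle=-1$, and let $H_0$ be the closed \textit{real} span of $\pi(G)v$. It is $G$-invariant, and we call $\pi_0$ the restriction of $\pi$ to it. For $g,h\in G$ we have
$$\langle\pi(g)v,\pi(h)v\rangle=\langle v,A_{g^{-1}h}v\rangle=-\varphi(g^{-1}h)\in\mathbb{R},$$
so the form is real-valued on $H_0$. Since $Ex=-v\langle v,x\rangle$, the scalar product of Lemma \ref{split} is
$$(x,y)=\langle x,y\rangle+2\langle x,v\rangle\langle v,y\rangle,$$
and it is real-valued on $H_0$ too. Therefore the $G$-equivariant $\mathbb{K}$-linear map
$$H_0\otimes_{\mathbb{R}}\mathbb{K}\rightarrow H,\qquad x\otimes c\mapsto xc,$$
preserves both $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$, extended sesquilinearly from $H_0$. Being an isometry of Hilbert spaces, it has closed image. The image is nonzero and $G$-invariant, so it equals $H$, and the map is the required isomorphism.
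\end{proof}

\begin{rmk}
The tree was used only through Lemma \ref{group}. The same proof applies to any locally compact group $G$ with a profinite subgroup $K$ such that $g^{-1}\in KgK$ for all $g\in G$, and such that $K$ is generated by elements having a $G$-conjugate in every open subgroup of $K$. An example is $G=\mathrm{SL}_2(\mathbb{F})$ with $K=\mathrm{SL}_2(\mathcal{O})$, where $\mathbb{F}$ is a non-archimedean local field with ring of integers $\mathcal{O}$. The first condition follows from the Cartan decomposition. The second holds because $K$ is generated by elementary matrices, which are contracted to the identity under conjugation by diagonal matrices.
\end{rmk}

\end{document}
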